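\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Spacings between quadratic residues]{Spacings between quadratic
  residues: all moments and short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that all moments of the normalized spacings between squares
  modulo a smooth integer $Q$ converge to the moments of the
  exponential distribution, and that this remains true in {\em every}
  interval of length $Q^{\epsilon}$. For these moduli this establishes
  the analogue for squares of Erd\H{o}s's conjecture on reduced
  residues. For arbitrary $Q$ with many prime factors we obtain
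  Poisson and Gaussian limit laws in short intervals.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a positive integer, let $q=\rad(Q)$ be the product of its
prime divisors, and let $\omega$ be their number. Let $S\subset\Z$ be
the set of integers that are squares modulo $Q$, and let $1/s$ be its
density, so that the mean spacing $s$ is about $2^{\omega}$. For
$x\in S$ we write $x^+$ for the next element of $S$. Kurlberg and
Rudnick \cite{KR} showed for square free $Q$, and Kurlberg \cite{K}
for all $Q$, that the numbers $(x^+-x)/s$, taken over a full period,
become exponentially distributed as $\omega\to\infty$. Granville and
Kurlberg \cite{GK} treated other sets defined by the Chinese remainder
theorem.

Such a limit law gives no control of very long gaps. For reduced
residues, where the exponential law is due to Hooley \cite{H},
Erd\H{o}s conjectured that the second moment of the normalized gaps is
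bounded. Montgomery and Vaughan \cite{MV} proved this for all moments.
The corresponding problem for squares was taken up by Aryan \cite{A}.
For square free $Q$ he bounded the normalized second moment by
$O(\log q\prod_{p|q}(1+p^{-1/2}))$, and he pointed out the difficulty
of the higher moments.

Our main result gives the asymptotics of all moments when $Q$ has no
very large prime factor, and it does not require a full period. If
$p_1>p_2$ are the two largest primes dividing $d$, put
$$
P(d)=\max(p_1^{1/2},p_2),
$$
where a prime that does not exist is replaced by $1$. Intervals $I$
consist of consecutive integers, and $|I|$ is their number.

\begin{theorem}\label{t:moments}
  Fix $\theta<1$, $\epsilon>0$ and $\gamma>0$. Suppose that
  $P(q)\le 2^{\theta\omega}$, and let $I$ be any interval with
  $|I|\ge q^{\epsilon}$. Then, uniformly in $Q$ and $I$,
  $$
  \frac{1}{|S\cap I|}\sum_{x\in S\cap I}
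  \left(\frac{x^+-x}{s}\right)^{\gamma}\longrightarrow\Gamma(\gamma+1)
  \qquad\mbox{as }\omega\to\infty.
  $$
  Moreover, for every $A>0$ and all sufficiently large $\omega$, the
  proportion of $x\in S\cap I$ with $x^+-x>\lambda s$ is
  $O_{A,\theta,\epsilon}(\lambda^{-A})$ for all $\lambda\ge1$.
\end{theorem}

The hypothesis holds for primorials and factorials, and more generally
whenever all primes dividing $Q$ are at most $\exp(0.8\sqrt{\log q})$.
The exponents of the primes are unrestricted.

The next two results apply to all moduli. For bounded real intervals
$A_1,\ldots,A_k$, let $R_k(I)$ be the average over $n\in I$ of the
number of tuples of distinct elements $x_1,\ldots,x_k\in S$ with
$x_i-n\in sA_i$.

\begin{theorem}\label{t:poisson}
  Fix $\epsilon>0$. Let $\omega\to\infty$, and let $I$ be any interval
  with $|I|\ge q^{\epsilon}P(q)$. Then $|S\cap I|\sim|I|/s$, and for
  fixed $A_1,\ldots,A_k$ and $\delta>0$ we have
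  $$
  R_k(I)=|A_1|\cdots|A_k|+O(s^{-1+\delta}).
  $$
  For fixed $\lambda>0$, the proportion of $x\in S\cap I$ with
  $x^+-x>\lambda s$ tends to $e^{-\lambda}$.
\end{theorem}

\begin{theorem}\label{t:gauss}
  Let $Q$ and $I$ be as in theorem~\ref{t:poisson}, and let $H$ be an
  integer with $H/s\to\infty$ and $\log H=o(\omega\log\omega)$. If $n$
  is chosen uniformly from $I$, then
  $$
  \frac{|S\cap(n,n+H]|-H/s}{\sqrt{H/s}}
  $$
  converges in distribution to a standard Gaussian.
\end{theorem}

For primorials the upper limit on $H$ is $Q^{o(1)}$.
Theorem~\ref{t:gauss} is a counterpart of the central limit theorems
of Davenport and Erd\H{o}s \cite{DE} for prime moduli, and of
Montgomery and Soundararajan \cite{MS} for reduced residues.

All three theorems also hold when $S$ is the set of {\em invertible}
squares modulo $Q$, and we treat the two cases together. Recall that a
{\em $y$-pseudosquare} is a positive integer $n\equiv1\bmod 8$, not a
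perfect square, with $(\frac np)=1$ for all odd primes $p\le y$.
Pomerance and Shparlinski \cite{PS} proved that these numbers are
equidistributed in short intervals. We can now describe their
spacings.

\begin{corollary}\label{c:pseudo}
  Fix $\epsilon>0$ and let $y\to\infty$. In any interval of at least
  $e^{\epsilon y}$ positive integers, the normalized spacings between
  $y$-pseudosquares converge to the exponential distribution, together
  with all their moments.
\end{corollary}

{\em Remark:} We do not solve the moment problem for all $Q$. If $p|Q$
and there are $L$ consecutive non-residues modulo $p$, then the moment
of order $\gamma>1$ over a full period is at least $(L/s)^{\gamma-1}/p$.
Theorem~\ref{t:moments} allows one prime as large as $s^{2-\delta}$,
and allowing a prime of size $s^{4+\delta}$ would improve Burgess's
bound $L\le p^{1/4+o(1)}$ \cite{B}. Nor do we settle the conjecture on
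the spacings of $\alpha n^2$ modulo one \cite{RSZ} that motivated
\cite{KR}. Some lower bound on $|I|$ is needed in the theorems, since
for $X=o(s^2)$ the perfect squares in $[1,X]$ already outnumber $X/s$.

To prove theorem~\ref{t:moments} we must show that an interval of
length $H$ misses $S$ with probability $O((s/H)^{-A})$. Weil's bound
alone cannot do this, since it saves too little on divisors of $q$ of
size comparable to $H$. We therefore expand the indicator function of
$S$ as a sum over $d|q$ and cut the sum at $d=H^B$, with $B$ large in
terms of $A$. For $d>H^B$, Weil's bound is strong enough to evaluate a
high moment in the manner of \cite{DE}. There are only $H^{o(1)}$
divisors $d\le H^B$, and for each of them we obtain a power saving in
{\em every} interval of length $H$. The saving deteriorates as $B$
grows, but this is harmless because there are no exceptional
intervals. It comes from the $q$-analogue of van der Corput's method,
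due to Heath-Brown \cite{HB} and Graham and Ringrose \cite{GR}, which
is also the tool used in \cite{PS}.

{\em Contents:} Section 2 fixes notation, and section 3 contains two
estimates for the terms of the divisor expansion. In section 4 we cut
the expansion and compute correlations and moments over a full period.
Section 5 treats sums over short intervals, including the effect of
high prime powers. The theorems are proved in section 6. A bound for a
divisor sum is left to the appendix.

\section{Notation}

The letter $p$ denotes a prime, $\chi_p$ is the Legendre symbol,
$e(x)=e^{2\pi ix}$, and $\omega(d)$ is the number of primes dividing
$d$. We assume throughout that $\omega=\omega(q)$ is large in terms of
the fixed parameters, on which implied constants may depend. The mean
of a periodic function on $\Z$ is denoted by $\E$, and its average
over an interval $I$ by $\E_I$. Both are taken in the variable $n$.

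Write $Q=\prod_{p|q}p^{\alpha_p}$. Then $S=\bigcap_{p|q}S_p$, where
$S_p$ is the set of squares (or of invertible squares) modulo
$p^{\alpha_p}$. The density $\delta_p$ of $S_p$ satisfies
$|\delta_p-1/2|\le 1/(2p)$ for odd $p$, and $\delta_2\ge1/8$. Hence
$s=2^{\omega+o(\omega)}$.

If $\ord_p n=i$, then membership of $n$ in $S_p$ is determined by
$n$ modulo $p^{i+1}$ for odd $p$, and by $n$ modulo $2^{i+3}$ for
$p=2$.

Put
$$
g_p=\delta_p^{-1}1_{S_p}-1,\qquad g_d=\prod_{p|d}g_p,\qquad
f=s1_S=\sum_{d|q}g_d.
$$
We have $|g_p|\le7$ and $\E g_p=0$. For odd $p\nmid n$ we have
$g_p(n)=\chi_p(n)+O(1/p)$.

Since $d\ge\omega(d)!$, we have $C^{\omega(d)}\ll d^{\delta}$ for all
fixed $C,\delta>0$. In particular $s=q^{o(1)}$.

We use Weil's bound in the following form \cite[Chapter II]{Sch}. If
$p$ is odd and $F\in\F_p[x]$ has degree at most $r$ and a root of odd
multiplicity, then
\begin{equation}\label{e:weil}
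  \Big|\sum_{n\bmod p}\chi_p(F(n))e(an/p)\Big|\le r\sqrt p
  \qquad\mbox{for all }a\in\Z.
\end{equation}

\section{Analyzing $g_d$}

The first estimate will be used for large $d$ and the second for
small $d$.

\begin{lemma}\label{l:isolated}
  Let $d_1,\ldots,d_k$ divide $q$, and let $h_1,\ldots,h_k$ be
  integers such that $\Delta=\prod_{i>1}(h_1-h_i)\ne0$. Then
  $$
  \Big|\E\prod_{i=1}^kg_{d_i}(n+h_i)\Big|\le
  C_k^{\omega}\left(\frac{|\Delta|}{d_1}\right)^{1/2},
  $$
  where $C_k$ depends only on $k$.
\end{lemma}
\begin{proof}
By the Chinese remainder theorem the mean is the product over $p|q$ of
$\E\prod_{i:\,p|d_i}g_p(n+h_i)$, and each factor is at most $7^k$ in
absolute value. Suppose that $p|d_1$ and $p\nmid2\Delta$. Then the
factor equals
$$
\E\,\chi_p\Big(\prod_{i:\,p|d_i}(n+h_i)\Big)+O_k(1/p).
$$
Here $-h_1$ is a simple root, so this is $O_k(p^{-1/2})$ by
(\ref{e:weil}). The product of the other primes dividing $d_1$ is at
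most $2|\Delta|$.
\end{proof}

\begin{lemma}\label{l:variance}
  There is an absolute constant $C_0\ge7$ such that for $d|q$, $d>1$,
  and every interval $J$,
  $$
  \E\Big(\sum_{h\in J}g_d(n+h)\Big)^2\le C_0^{\omega(d)}|J|.
  $$
\end{lemma}
\begin{proof}
We first show that for $j\ge1$ and $p\nmid a$,
\begin{equation}\label{e:fourier}
  \E\,1_{S_p}(n)e(-an/p^j)\ll p^{1/2-j}.
\end{equation}
Let $p$ be odd. For $i<j-1$ the function $1_{S_p}1_{\ord_pn=i}$ has
period $p^{j-1}$, so it contributes nothing. The integers with
$\ord_pn\ge j$ have density $p^{-j}$. On the set $\ord_pn=j-1$, the
function $1_{S_p}$ is either constant or equal to
$(1+\chi_p(n/p^{j-1}))/2$, so (\ref{e:fourier}) follows from the size
of the Gauss sum. For $p=2$, only integers with $\ord_2n\ge j-3$
contribute, and the trivial bound suffices.

It follows that the Fourier coefficient of $g_d$ at a reduced fraction
$a/m$ vanishes unless $\rad(m)=d$, and that its square is then at most
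$C^{\omega(d)}d/m^2$ in absolute value. Writing $\{x\}$ for the
fractional part, we also have
$$
\sum_{a=1}^{m-1}\Big|\sum_{h\in J}e(ah/m)\Big|^2
=m^2\{|J|/m\}\big(1-\{|J|/m\}\big)\le m|J|.
$$
By Parseval's identity the mean square in the lemma is at most
$$
C^{\omega(d)}|J|\sum_{\rad(m)=d}\frac dm\le(2C)^{\omega(d)}|J|.
$$
\end{proof}

\section{Truncations}\label{s:trunc}

Fix an integer $k\ge2$. Let $H\ge s$ be an integer and put $D=H^B$,
where $B=B(k)$ is chosen in lemma~\ref{l:sharp} below. Write
$f=f^{\flat}+f^{\sharp}$, with
$$
f^{\flat}=\sum_{\substack{d|q\\ d\le D}}g_d,\qquad
f^{\sharp}=\sum_{\substack{d|q\\ d>D}}g_d,\qquad\mbox{and put}\quad
T=\sum_{\substack{d|q\\ d\le D}}C_0^{\omega(d)}.
$$
Then $|f^{\flat}|\le T$. By lemma~\ref{l:divisor} in the appendix,
$T\ll H^{\delta}$ for every $\delta>0$. No assumption on the sizes of
the primes is made in this section.

\subsection{Small and large divisors}
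For an interval $J$ with $|J|\le H$, let
$$
U_J(n)=\sum_{h\in J}\big(f^{\flat}(n+h)-1\big).
$$
If $d\ne d'$, some prime divides exactly one of them, and so all
translates of $g_d$ and $g_{d'}$ are orthogonal. Thus
lemma~\ref{l:variance} gives
\begin{equation}\label{e:U}
  \E U_J=0,\qquad \E U_J^2\le TH,\qquad |U_J|\le TH.
\end{equation}

\begin{lemma}\label{l:sharp}
  The following holds if $B$ is large enough in terms of $k$. Let
  $j\le k$, let $0<|h_1-h_i|\le H$ for $1<i\le j$, and let each $F_i$
  be one of $f,f^{\flat},f^{\sharp}$. Then
  $$
  \Big|\E\,f^{\sharp}(n+h_1)\prod_{i=2}^jF_i(n+h_i)\Big|\le H^{-k}.
  $$
\end{lemma}
\begin{proof}
Expand all the factors as sums over divisors. There are at most
$2^{j\omega}$ terms, each with $d_1>D$, so lemma~\ref{l:isolated}
gives the bound $(2^jC_j)^{\omega}H^{(k-B)/2}$. This suffices, since
$2^{\omega}\le s^2\le H^2$.
\end{proof}

\subsection{Correlations}
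A star on a sum will mean that the variables are distinct.

\begin{proposition}\label{p:corr}
  Let $j\le k$, and let $J_1,\ldots,J_j$ be subintervals of an
  interval of length $H$. Then
  $$
  \sideset{}{^*}\sum_{h_i\in J_i}\E\prod_{i=1}^jf(n+h_i)
  =\prod_{i=1}^j|J_i|+O(T^jH^{j-1}).
  $$
\end{proposition}
\begin{proof}
By lemma~\ref{l:sharp} we may replace the factors $f$ by $f^{\flat}$,
one at a time, at a total cost of $O(1)$. We may then drop the
condition that the $h_i$ be distinct, at a cost of $O(T^jH^{j-1})$.
What remains is
$$
\E\prod_{i=1}^j\big(|J_i|+U_{J_i}\big).
$$
Multiply out and apply (\ref{e:U}). The terms containing exactly one
factor $U_{J_i}$ have mean zero. By Cauchy's inequality, those
containing at least two are $O((TH)^{j-1})$.
\end{proof}

\subsection{Moments}
Put $Z(n)=\sum_{h=1}^Hf^{\sharp}(n+h)$ and $U=U_{[1,H]}$, so that
\begin{equation}\label{e:split}
  s\,|S\cap(n,n+H]|=H+U(n)+Z(n).
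\end{equation}

\begin{proposition}\label{p:moments}
  For $r\le k$ we have
  $$
  \E Z^r\ll\big((s+T^2)H\big)^{r/2}.
  $$
  If moreover $T^2=o(s)$ and $s=o(H)$, then $(sH)^{-r/2}\E Z^r$ tends
  to the $r$-th moment of a standard Gaussian.
\end{proposition}
\begin{proof}
Expand $Z^r$, and sort the tuples $(h_1,\ldots,h_r)$ by the partition
of $\{1,\ldots,r\}$ that records which entries are equal. By
lemma~\ref{l:sharp}, the partitions with a singleton contribute $O(1)$.
A partition with blocks of sizes $m_1,\ldots,m_j\ge2$ contributes
\begin{equation}\label{e:blocks}
  \sideset{}{^*}\sum_{1\le h_1,\ldots,h_j\le H}
  \E\prod_{i=1}^jf^{\sharp}(n+h_i)^{m_i}.
\end{equation}
Put $\sigma=s+T^2$, and note that $\sigma\ll H$. Since
$f^m=s^{m-1}f$, for $m\ge2$ we have
$$
|f^{\sharp}|^m\ll s^{m-1}f+T^m\le\sigma^{m-1}(f+1).
$$
Applying proposition~\ref{p:corr} to each subset of the variables, we
get
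\begin{equation}\label{e:fplus}
  \sideset{}{^*}\sum_{1\le h_1,\ldots,h_j\le H}
  \E\prod_{i=1}^j\big(f(n+h_i)+1\big)\ll H^j.
\end{equation}
So (\ref{e:blocks}) is $O(\sigma^{r-j}H^j)$. As $j\le r/2$, the first
assertion follows.

Under the additional assumptions $\sigma\sim s=o(H)$, so only the
partitions into pairs matter. For these we use
$(f^{\sharp})^2=sf+O(T^2(f+1))$. By proposition~\ref{p:corr} and
(\ref{e:fplus}), each of them contributes $(1+o(1))(sH)^{r/2}$. Their
number is the $r$-th Gaussian moment.
\end{proof}

\section{Periodicity}

We now compare averages over a short interval with means over a full
period. It is important that the estimates are uniform in the position
of the interval, in the shifts $h_i$, and in the exponents $\alpha_p$.

\subsection{Character sums}
The following lemma is a form of the Graham--Ringrose estimate
\cite{GR}. We include a proof of the version that we need.

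\begin{lemma}\label{l:vdc}
  For $r,B\ge1$ and $0<\epsilon\le1/2$ there is an $\eta>0$ with the
  following property. Let $d\le N^B$ be odd and square free, with
  $P(d)\le N^{1-\epsilon}$. For each $p|d$ let $A_p\subset\F_p$
  satisfy $1\le|A_p|\le r$, and put
  $$
  K(n)=\prod_{p|d}\chi_p\Big(\prod_{a\in A_p}(n-a)\Big).
  $$
  Then $\E_IK=\E K+O(N^{-\eta})$ for every interval $I$ of length $N$.
\end{lemma}
\begin{proof}
If $d\le N^{1/2}$ this follows from periodicity. Otherwise
$|\E K|\le r^{\omega(d)}d^{-1/2}\ll N^{-1/5}$ by (\ref{e:weil}), and
it is enough to bound $\E_IK$.

Let $\nu=\lfloor4B\rfloor+1$. We claim that $d=d_0d_1\cdots d_{\nu}$
with
$$
N^{1/4}\le d_0\le N^{2-2\epsilon},\qquad
d_1,\ldots,d_{\nu}\le N^{1-\epsilon}.
$$
Indeed, let each prime $p\ge N^{1/4}$ dividing $d$ form a factor by
itself. Group the other primes into factors lying in
$[N^{1/4},N^{1/2})$, with at most one smaller factor left over. Take
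$d_0$ to be the largest prime if that is at least $N^{1/4}$, and one
of the full groups otherwise. Finally, add factors equal to $1$ if
necessary. Write $K=K_0K_1\cdots K_{\nu}$ accordingly.

Let $L=\lfloor N^{\epsilon/2}\rfloor$. Suppose that $F$ and $G$ are
real functions bounded by $1$, and that $G$ has period $d_i$ for some
$i\ge1$. Shifting $I$ by $\ell d_i$ for $1\le\ell\le L$ gives
$$
\E_I\,GF=\E_I\,G(n)\frac1L\sum_{\ell\le L}F(n+\ell d_i)
+O(N^{-\epsilon/2}).
$$
Hence, by Cauchy's inequality,
$$
|\E_I\,GF|^2\le\frac1{L^2}\sum_{\ell,\ell'\le L}
\big|\E_I\,F(n+\ell d_i)F(n+\ell'd_i)\big|+O(N^{-\epsilon/2}).
$$
A product of translates of $K_i$ still has period $d_i$. We may
therefore apply this for $i=1,\ldots,\nu$ in turn, each time using
Cauchy's inequality on the averages already introduced. The result is
\begin{equation}\label{e:vdc}
  |\E_IK|^{2^{\nu}}\le\frac1{L^{2\nu}}\sum_{\ell_i,\ell_i'\le L}
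  \Big|\E_I\prod_{u\in\{0,1\}^{\nu}}K_0(n+b+u\cdot t)\Big|
  +O(N^{-\epsilon/2}),
\end{equation}
where $b=\sum_i\ell_id_i$ and $t_i=(\ell_i'-\ell_i)d_i$. The terms
with $\ell_i=\ell_i'$ for some $i$ contribute $O(1/L)$. For the others
put $c=\gcd(d_0,\prod_i(\ell_i'-\ell_i))$.

Let $p|d_0$, $p\nmid c$ and $p>2^{\nu}r$. Then no $t_i$ is divisible
by $p$. Suppose that $A$ is the set of roots of odd multiplicity of a
polynomial $F(x)$ that splits over $\F_p$. The corresponding set for
$F(x)F(x+t_i)$ is the symmetric difference of $A$ and $A-t_i$, and it
is nonempty when $0<|A|<p$. By induction, the polynomial
$$
\prod_{u\in\{0,1\}^{\nu}}\ \prod_{a\in A_p}(x+b+u\cdot t-a)
$$
has a root of odd multiplicity, so (\ref{e:weil}) applies to it.

We use the trivial bound at the other primes dividing $d_0$. Every
Fourier coefficient of the product in (\ref{e:vdc}), as a function
modulo $d_0$, is then at most $(2^{\nu}r)^{\omega(d_0)}(c/d_0)^{1/2}$
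in absolute value. On completing the sum, we find that its average
over $I$ is
$$
\ll(2^{\nu}r)^{\omega(d_0)}\Big(\frac c{d_0}\Big)^{1/2}
\Big(1+\frac{d_0\log(2d_0)}N\Big)
\ll cN^{\delta}(N^{-1/8}+N^{-\epsilon})
$$
for every $\delta>0$.

It remains to average $c$. For any $m$, at most $L^2/m$ pairs
$\ell\ne\ell'$ are congruent modulo $m$. Hence
$L^{-2}\sum_{\ell\ne\ell'}\gcd(d_0,\ell'-\ell)\le2^{\omega(d_0)}$, and
the factor $c$ costs at most $2^{\nu\omega(d_0)}\ll N^{\delta}$ in
(\ref{e:vdc}). Taking $\delta$ small completes the proof.
\end{proof}

\subsection{Prime powers}
The period of $1_{S_p}$ may be far larger than the interval. We deal
with this by expanding according to the powers of $p$ that actually
divide the numbers $n+h_i$.

\begin{proposition}\label{p:short}
  For $r,B\ge1$ and $0<\epsilon<1$ there is an $\eta>0$ with the
  following property. Let $d|q$, with $d\le X^B$ and
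  $P(d)\le X^{1-\epsilon}$, and let $h_1,\ldots,h_r$ be arbitrary
  integers. For $p|d$ let $\phi_p(n)$ be a function of the vector
  $(1_{S_p}(n+h_i))_{i\le r}$ with $|\phi_p|\le1$. Then
  $$
  \E_I\prod_{p|d}\phi_p=\E\prod_{p|d}\phi_p+O(X^{-\eta})
  $$
  for every interval $I$ of length $X$.
\end{proposition}
\begin{proof}
We may assume that $d>1$ and that $X$ is large. Factors
$C^{\omega(d)}$ with $C=C(r)$ are $X^{o(1)}$. Put
$v_p(n)=\max_i\ord_p(n+h_i)$.

If $p$ is odd and $v_p(n)=0$, then $\phi_p(n)$ is a function of the
signs $\chi_p(n+h_i)$. It therefore agrees at such $n$ with a function
of the form
$$
\psi_p(n)=\sum_{A\subset\{-h_1,\ldots,-h_r\}\bmod p}c_A\,
\chi_p\Big(\prod_{a\in A}(n-a)\Big),\qquad|c_A|\le1.
$$
For $p=2$ put $\psi_2=\phi_21_{v_2=0}$, which has period $8$. For
$j\ge1$ let
$$
\rho_{p^j}=(\phi_p-\psi_p)1_{v_p=j}.
$$
This has period $p^{j+1}$ for odd $p$, and $2^{j+3}$ for $p=2$. Unless
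$n$ is one of the $-h_i$, we have
$\phi_p(n)=\psi_p(n)+\sum_{j\ge1}\rho_{p^j}(n)$, and hence
$$
\prod_{p|d}\phi_p(n)=\sum_m\Phi_m(n),\qquad
\Phi_m=\prod_{p^j\|m}\rho_{p^j}\prod_{p|d,\ p\nmid m}\psi_p.
$$
Here $m$ runs over the positive integers composed of primes dividing
$d$. For each $n$, at most $2^{\omega(d)}$ of the numbers $\Phi_m(n)$
are nonzero, and each has absolute value at most
$(2^r+1)^{\omega(d)}$.

Let $\eta_0$ be the exponent that lemma~\ref{l:vdc} provides for
$r,2B,\epsilon/2$. Put $\kappa=\min(\epsilon/6,\eta_0/4)$ and
$M=X^{\kappa}$.

{\em The terms with $m\le M$.} Split $I$ into progressions
$n=b+8m^2n'$. Each has length $N\ge X^{1-3\kappa}\ge X^{1/2}$, so that
$d\le N^{2B}$ and $P(d)\le N^{1-\epsilon/2}$. The factors $\rho_{p^j}$
and $\psi_2$ are constant on each progression. The change of variable
is invertible modulo every odd $p\nmid m$. Thus, as a function of
$n'$, $\Phi_m$ is a linear combination of functions $K$ as in
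lemma~\ref{l:vdc}, with coefficients of total size $X^{o(1)}$. Each
progression makes up a proportion $1/(8m^2)+O(1/X)$ of $I$, so
$$
\sum_{m\le M}|\E_I\Phi_m-\E\Phi_m|
\ll MX^{o(1)}\big(X^{-\eta_0/2}+M^2/X\big).
$$
By the choice of $\kappa$, this saves a power of $X$.

{\em The remainder.} The periodic function
$\Phi^*=\prod_{p|d}\phi_p-\sum_{m\le M}\Phi_m$ is bounded by
$X^{o(1)}$. If $\Phi^*(n)\ne0$, then some $n+h_i$ has a divisor larger
than $M_1=M^{1/r}$ that is composed of primes dividing $d$. In that
case $n+h_i$ is divisible either by a prime $p|d$ with $p>M_1$, or by
an integer $m\in(M_1,M_1^2]$ composed of primes dividing $d$. As
$M_1^2\le X$, the proportion of such $n$ in any interval of length $X$
is
$$
\ll\frac{\omega(d)}{M_1}+\sum_{\substack{m>M_1\\ \rad(m)|d}}\frac1m
\le\frac{\omega(d)}{M_1}+M_1^{-1/2}\prod_{p|d}(1-p^{-1/2})^{-1}
\ll X^{o(1)}M_1^{-1/2}.
$$
So $\E_I|\Phi^*|\ll X^{o(1)}M_1^{-1/2}$ for every interval of length
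$X$. Averaging over the position of the interval gives the same bound
for $\E|\Phi^*|$, and the proposition follows.
\end{proof}

\begin{corollary}\label{c:transfer}
  For fixed $r\ge1$ and $\epsilon>0$ there is an $\eta>0$ such that
  the following holds. Let $|I|=X\ge q^{\epsilon}P(q)$, and let each
  $F_i$ be the sum of $g_d$ over some set of divisors of $q$. Then
  $$
  \E_I\prod_{i=1}^rF_i(n+h_i)=\E\prod_{i=1}^rF_i(n+h_i)+O(X^{-\eta})
  $$
  for all integers $h_1,\ldots,h_r$.
\end{corollary}
\begin{proof}
We have $q\le X^{1/\epsilon}$ and $P(q)\le X^{1/(1+\epsilon)}$. For
each of the at most $2^{r\omega}$ tuples $(d_1,\ldots,d_r)$, apply
proposition~\ref{p:short} with $d=q$ and
$\phi_p(n)=7^{-r}\prod_{i:\,p|d_i}g_p(n+h_i)$. The total loss is a
factor $14^{r\omega}=X^{o(1)}$.
\end{proof}

\section{The spacing distribution}

In this section $X=|I|$. For an integer $H\ge0$, let $V(H)$ be the
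proportion of $n\in I$ for which $(n,n+H]$ contains no element of $S$.
Let $G(H)$ be the number of $x\in S\cap I$ with $x^+-x>H$.

An integer $n\in I$ is counted by $G(H)$ exactly when $(n,n+H]$ misses
$S$ and $(n-1,n+H]$ does not. So $G(H)=X(V(H)-V(H+1))+O(1)$. We sum
this over $H_1\le H<H_2$ and use that $G$ is nonincreasing, to obtain
\begin{equation}\label{e:GV}
  G(H_2)-O(1)\le X\,\frac{V(H_1)-V(H_2)}{H_2-H_1}\le G(H_1)+O(1).
\end{equation}

\subsection{The Poisson law}
\begin{proof}[Proof of theorem~\ref{t:poisson}]
By corollary~\ref{c:transfer} we have $\E_If=1+O(X^{-\eta})$, and so
$|S\cap I|\sim X/s$. With $J_i=sA_i\cap\Z$,
$$
R_k(I)=s^{-k}\sideset{}{^*}\sum_{h_i\in J_i}\E_I\prod_{i=1}^kf(n+h_i).
$$
Replacing $\E_I$ by $\E$ changes this by $O(X^{-\eta})$, which is
$O(1/s)$ because $s=X^{o(1)}$. Proposition~\ref{p:corr}, applied with
$H$ of order $s$, now gives the formula for $R_k(I)$.

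Taking all $A_i=(0,\lambda]$, we see that the factorial moments of
$|S\cap(n,n+\lambda s]|$ tend to those of a Poisson variable with mean
$\lambda$. Hence $V(\lfloor\lambda s\rfloor)\to e^{-\lambda}$. Apply
(\ref{e:GV}) with $H_i=\lfloor\lambda_is\rfloor$, first for
$(\lambda_1,\lambda_2)=(\lambda-\delta,\lambda)$ and then for
$(\lambda,\lambda+\delta)$. Letting $\omega\to\infty$ and then
$\delta\to0$ gives $(s/X)G(\lfloor\lambda s\rfloor)\to e^{-\lambda}$.
\end{proof}

\subsection{Long gaps}
\begin{proof}[Proof of theorem~\ref{t:moments}]
We may assume that $\theta>0$. For large $\omega$ the hypothesis gives
\begin{equation}\label{e:smooth}
  P(q)\le s^{(1+\theta)/2}=q^{o(1)}.
\end{equation}
So corollary~\ref{c:transfer} and theorem~\ref{t:poisson} apply to
every interval of length at least $q^{\kappa}$, for any fixed
$\kappa>0$. In particular they apply to $I$. They also show that every
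such interval meets $S$, so all gaps in $S$ are $q^{o(1)}$.

Fix an even $k\ge4A$, let $H\ge s$, and use the decomposition of
section~\ref{s:trunc}. Let $d|q$ with $1<d\le H^B$. By
(\ref{e:smooth}) we have $P(d)\le H^{(1+\theta)/2}$. Hence
proposition~\ref{p:short} applies to the interval $(n,n+H]$ with
$\phi_p=g_p/7$, and gives
$$
\sum_{h=1}^Hg_d(n+h)\ll7^{\omega(d)}H^{1-\eta_1}
\qquad\mbox{for every }n,
$$
where $\eta_1>0$ depends only on $k$ and $\theta$. Summing over $d$,
we get $U(n)\ll TH^{1-\eta_1}\ll H^{1-\eta_1/2}$. So for large
$\omega$ we have $|U(n)|\le H/2$ for all $n$ and all $H\ge s$.

If $(n,n+H]$ misses $S$, then (\ref{e:split}) forces $|Z(n)|\ge H/2$.
By corollary~\ref{c:transfer} and proposition~\ref{p:moments},
$$
V(H)\le(2/H)^k\,\E_IZ^k
\ll\Big(\frac{s+T^2}H\Big)^{k/2}+X^{-\eta}
\ll\Big(\frac sH\Big)^{k/4}+X^{-\eta},
$$
where we used $s+T^2\ll(sH)^{1/2}$. We may take $\eta\le1/2$, so that
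$s/X\ll X^{-\eta}$. Then (\ref{e:GV}), with $H_1=H$ and $H_2=2H$, gives
$$
\frac sX\,G(2H)\ll\Big(\frac sH\Big)^{k/4}+X^{-\eta}.
$$
If $H\le X^{\eta/k}$, the second term is smaller than the first. If
$H>X^{\eta/k}$, then $G(2H)=0$, since all gaps are $q^{o(1)}$. Thus
$(s/X)G(2H)\ll(s/H)^A$ for all $H\ge s$, which is the tail bound in
the theorem.

Finally, let $\pi(\lambda)$ be the proportion of $x\in S\cap I$ with
$x^+-x>\lambda s$. The moment of order $\gamma$ equals
$\int_0^{\infty}\gamma\lambda^{\gamma-1}\pi(\lambda)\,d\lambda$. By
theorem~\ref{t:poisson} we have $\pi(\lambda)\to e^{-\lambda}$, and
the tail bound with $A=\gamma+1$ justifies dominated convergence. The
limit is $\Gamma(\gamma+1)$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{c:pseudo}]
Let $S$ be the set of invertible squares modulo
$Q=8\prod_{2<p\le y}p$. By the prime number theorem $q=e^{y+o(y)}$ and
$P(q)\le y=2^{o(\omega)}$, so theorems~\ref{t:moments} and
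\ref{t:poisson} apply. The $y$-pseudosquares are the positive elements
of $S$ that are not perfect squares.

An interval of $N$ positive integers contains at most $\sqrt N+1$
perfect squares. For $N\ge q^{\kappa}$ this is $o(N/s)$, so the gaps
between pseudosquares are also $q^{o(1)}$. Removing the perfect squares
therefore affects $O(\sqrt X)$ of the $(1+o(1))X/s$ gaps, and all gaps
involved have length $X^{o(1)}$. This changes neither the limiting
distribution nor the limit of any moment.
\end{proof}

\subsection{The Gaussian law}
\begin{proof}[Proof of theorem~\ref{t:gauss}]
Let $W$ be the normalized count in the theorem. Fix an even $k$ and
use the corresponding decomposition of section~\ref{s:trunc}. By
(\ref{e:split}),
$$
W=\frac{U+Z}{\sqrt{sH}}.
$$
Since $\log D=o(\omega\log\omega)$, lemma~\ref{l:divisor} gives
$T=s^{o(1)}$. Since $q\ge\omega!$, we also have $H=X^{o(1)}$.
Corollary~\ref{c:transfer} therefore shows that the moments of $U$ and
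$Z$ of order at most $k$ change by $o(1)$ when $\E$ is replaced by
$\E_I$.

By (\ref{e:U}), $U/\sqrt{sH}$ tends to zero in mean square. By
proposition~\ref{p:moments}, the first $k$ moments of $Z/\sqrt{sH}$
tend to the Gaussian moments. So the distributions of $W$ form a tight
family, and any subsequential limit is also a limit of the
distributions of $Z/\sqrt{sH}$. By uniform integrability, its moments
of order less than $k$ are Gaussian. As $W$ does not depend on $k$,
every subsequential limit has all the Gaussian moments, and hence is
the standard Gaussian.
\end{proof}

\appendix
\section*{Appendix}

\begin{lemma}\label{l:divisor}
  Fix $C\ge1$, and let $T(D)=\sum_{d|q,\ d\le D}C^{\omega(d)}$.
  \begin{enumerate}
  \item For fixed $B,\delta>0$ and all $H\ge s$ we have
    $T(H^B)\ll H^{\delta}$.
  \item If $\log D=o(\omega\log\omega)$, then $T(D)=s^{o(1)}$.
  \end{enumerate}
\end{lemma}
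\begin{proof}
For the first part put $\tau=\delta/(2B)$. By Rankin's trick,
$$
T(H^B)\le H^{\delta/2}\prod_{p|q}(1+Cp^{-\tau})
\le H^{\delta/2}\exp\Big(C\sum_{j\le\omega}j^{-\tau}\Big).
$$
The last factor is $e^{o(\omega)}\ll s^{\delta/2}$.

For the second part, $\omega(d)!\le d\le D$ implies that
$\omega(d)\le c\,\omega$ for some $c=o(1)$. Hence
$$
T(D)\le\sum_{j\le c\,\omega}\binom{\omega}{j}C^j=e^{o(\omega)}.
$$
\end{proof}

\end{document}
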